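\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rw}{rw}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\hz}{\widehat{\zeta}}
\newcommand{\eop}{\hfill$\square$\medskip}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem*{Notn}{Notation and Terminology}

\numberwithin{equation}{section}

\begin{document}

\title{Linear Relations among $q$-Ohno Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


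\subjclass{Primary: 11M32; Secondary: 05A30, 39A13}

\keywords{Multiple $q$-zeta values, Ohno sums, duality, difference
equations, linear independence.}

\begin{abstract}
Bradley's generalized $q$-duality theorem asserts that dual argument
lists have the same Ohno sums of multiple $q$-zeta values. We
evaluate these sums. Each is an explicit finite combination of
multiple $q$-zeta values in which only the first argument varies, and
the coefficients are multiple $q$-zeta values of lower weight.
Generalized $q$-duality is a symmetry of this formula. The formula
also gives a finite necessary and sufficient condition for an
arbitrary linear relation among Ohno sums to hold. Over the field of
rational functions, we show that the generating functions of Ohno
sums have a basis consisting of $1$ and those whose argument list
contains no $1$ and ends in $2$. Over the rationals, the $2^{k-2}$
sequences of Ohno sums of weight $k$ span a space of dimension
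$O(1.76^k)$, whereas duality only reduces their number to about
$2^{k-3}$. The results include the case $q=1$ of ordinary multiple
zeta values.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:Intro}

Fix a real number $q$ with $0<q\le 1$, and write
$[n]_q:=1+q+\cdots+q^{n-1}$.

\begin{Def}
Let $k_1,\dots,k_r$ be positive integers with $k_1>1$. The
\emph{multiple $q$-zeta value} of Bradley~\cite{Bradley} and
Zhao~\cite{Zhao} is
\[
   \zeta[k_1,\dots,k_r]:=\sum_{n_1>\cdots>n_r>0}\;\prod_{i=1}^r
   \frac{q^{(k_i-1)n_i}}{[n_i]_q^{k_i}},
\]
and for an integer $m\ge0$, the corresponding \emph{Ohno sum} is
\[
   Z[k_1,\dots,k_r;m]:=\sum_{\substack{c_1,\dots,c_r\ge0\\
   c_1+\cdots+c_r=m}}\zeta[k_1+c_1,\dots,k_r+c_r].
\]
\end{Def}

The generalized $q$-duality theorem~\cite[Theorem 5]{Bradley} says
that $Z[\mathbf p;m]=Z[\mathbf p';m]$ for all $m$ whenever $\mathbf p$
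and $\mathbf p'$ are dual. The case $q=1$ is due to Ohno~\cite{Ohno};
for other proofs, see~\cite{OkudaTakeyama,OkudaUeno,SekiYamamoto}.
Hirose, Murahara, Onozuka and Sato~\cite{HMOS} discovered that duality
does not account for all linear relations among the sequences
$(Z[\mathbf p;m])_{m\ge0}$. They proved two further families of
relations, one of them the double Ohno relation, conjectured five
more, and left open the problem of finding them all.
Murahara~\cite{Murahara} settled one of the conjectures. Hirose, Sato
and Seki~\cite{HSS} found a common extension of generalized
$q$-duality and the double Ohno relation, which can be expanded into
linear relations among Ohno sums with different values of $m$. Duality
has also been extended in other directions, to iterated beta
integrals~\cite{HiroseSato} and to iterated $q$-integrals on a line
with four punctures~\cite{Hirose,Seki}.

Here we study all linear relations among Ohno sums at once. In
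Section~\ref{sect:Evaluation}, we prove that every Ohno sum has a
finite expansion
\[
   Z[\mathbf p;m]=\sum_{a,\bl} A_{a,\bl}(\mathbf p)\,\zeta[m+a+1,\bl],
\]
in which the $A_{a,\bl}(\mathbf p)$ do not depend on $m$ and are
explicit $\Z[q]$-linear combinations of $1$ and multiple $q$-zeta
values of lower weight than $\mathbf p$. The rule that produces them
commutes with duality, so Bradley's theorem follows by induction. In
Section~\ref{sect:Relations}, we show that a linear relation among
Ohno sums holds if and only if it holds coefficient by coefficient in
this expansion. In Section~\ref{sect:Basis}, we find a basis for the
generating functions of Ohno sums over the field of rational
functions. Finally, Section~\ref{sect:Dimension} concerns the
dimension $d_k$ of the rational span of the sequences of Ohno sums of
weight $k$. Duality leaves $(1+o(1))2^{k-3}$ generators. So does
duality together with all the families in~\cite{HMOS}, proved or
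conjectured, as these have only $O(2^{k/2})$ members of weight $k$. We
prove that $d_k=O(1.76^k)$, and that $d_k$ is at least a Fibonacci
number. We know of no earlier bound $O(c^k)$ with $c<2$, even for
$q=1$. The exact value of $d_k$ is not determined here.

Our starting point is the difference equation that
Bradley~\cite{Bradley} obtained by extending work of Okuda and
Ueno~\cite{OkudaUeno}. In those papers it serves to show that a
certain difference of generating functions has no poles; we use it to
compute the residues. For $q=1$, the residues are the coefficients of
the Dirichlet series studied in~\cite{HMO,KamanoOnozuka}. The device
of iterating a recurrence of this shape to produce finite nested sums
occurs in the work of Hirose, Maesaka, Seki and
Watanabe~\cite{HMSW,HMW}, where the variable is the point at which a
series is truncated. They prove in this way that the multiple
($q$-)zeta values with no argument equal to $1$ span all the others.
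Our basis theorem is a counterpart of their result for Ohno sums.

\begin{Notn}
We identify the list $(k_1,\dots,k_r)$ with the word
$x^{k_1-1}y\cdots x^{k_r-1}y$ in non-commuting letters. The lists with
$k_1>1$ give the \emph{admissible} words
\begin{equation}\label{word}
   w=x^{a_1}y^{b_1}\cdots x^{a_s}y^{b_s},\qquad s,a_i,b_i\ge1.
\end{equation}
The \emph{weight} $\wt(w)$ is the number of letters, the \emph{depth}
is the number of $y$'s, the \emph{height} is $\hgt(w):=s$, and the
\emph{reduced weight} is $\rw(w):=\wt(w)-\hgt(w)$. The empty word $1$
has weight and height $0$. Duality is the map $\tau$ that reverses a
word and exchanges $x$ with $y$. We write $\hz[w]$ for the multiple
$q$-zeta value of $w$, put $\hz[1]:=1$, and extend $\hz[w]$ and
$Z[w;m]$ linearly. The symbol $\bl=(l_1,\dots,l_p)$ denotes a possibly
empty list of positive integers, with sum $|\bl|$. A statement in
parentheses, such as $(w=xy)$, stands for $1$ if true and $0$ if
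false. We put $h:=1-q$ and
\[
   \theta_n:=\frac{[n]_q}{q^n},\qquad
   u_n(\theta):=\frac1{[n]_q-\theta q^n}\qquad(n\ge0),
\]
and, for positive integers $n$, $j$ and $\nu$,
\begin{gather*}
   t_n:=\frac1{\theta_n},\qquad
   z_j(n):=\frac{q^{(j-1)n}}{[n]_q^j}=(t_n+h)\,t_n^{j-1},\\
   H_{\bl}(\nu):=\sum_{\nu>n_1>\cdots>n_p>0}\;\prod_{i=1}^p z_{l_i}(n_i).
\end{gather*}
For the empty list, $H_{\bl}(\nu)=1$.
\end{Notn}

\section{Evaluation of Ohno Sums}\label{sect:Evaluation}

In the algebraic constructions below, $h$ and $\theta$ are
indeterminates and $t:=1/\theta$. We substitute $h=1-q$ whenever a
word is evaluated. Let $\mathscr W$ be the free $\Z[h]$-module on the
admissible words.

\begin{Def}\label{def:operators}
For $w$ as in~\eqref{word} and $\delta,\epsilon\in\{0,1\}^s$, let
\[
   w_{\delta,\epsilon}:=\prod_{i=1}^s x^{a_i-\delta_i}y^{b_i-\epsilon_i}
   \quad\text{if $\delta_1<a_1$ and $\epsilon_s<b_s$,}
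\]
and let $w_{\delta,\epsilon}:=0$ otherwise. Put $\kappa(0,0):=\theta$,
$\kappa(0,1)=\kappa(1,0):=-1$ and $\kappa(1,1):=-h$. With the
convention $\epsilon_0=\delta_{s+1}=0$, define linear operators by
\[
   \sL_\theta w:=\sum_{\delta,\epsilon}w_{\delta,\epsilon}
   \prod_{i=1}^s\kappa(\delta_i,\epsilon_i),\qquad
   \sR_\theta w:=\frac1\theta\sum_{\delta,\epsilon}w_{\delta,\epsilon}
   \prod_{i=0}^s\kappa(\epsilon_i,\delta_{i+1}).
\]
Also define $\sB:\mathscr W\to\Z[h]\oplus\mathscr W$ by $\sB(xy):=1$,
and $\sB w:=(-\theta\,\sR_\theta w)|_{\theta=0}$ for words $w\ne xy$.
\end{Def}

\begin{Lem}\label{lem:structure}
The operator $\sL_\theta$ is invertible over $\Z[h,\theta,t]$, and
there are operators $\Lambda_a$, $\Delta_j$ on $\mathscr W$ such that
\begin{equation}\label{expand}
   \sL_\theta^{-1}=\sum_{a\ge1}t^a\Lambda_a,\qquad
   \sT(t):=\sL_\theta^{-1}\sR_\theta=1+(t+h)\sum_{j\ge1}t^{j-1}\Delta_j,
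\end{equation}
the sums being finite on each word. The operators $\Lambda_a$,
$\Delta_j$ and $\sB$ commute with $\tau$ and do not increase height,
and $\Lambda_aw=0$ if $a<\hgt(w)$. Moreover, if $v$ is a word and
$h^ev$ occurs in $\Lambda_aw$, $\Delta_jw$ or $\sB w$, then
respectively
\[
   \rw(v)+e=\wt(w)-a,\quad \rw(v)+e=\rw(w)-j,\quad \wt(v)+e=\rw(w)-1.
\]
\end{Lem}

The proof is in Subsection~\ref{sect:deferred}. Now set
\[
   \Theta_{a,\bl}:=\sB\,\Delta_{l_p}\cdots\Delta_{l_1}\Lambda_a,
\]
with $\Theta_{a,\bl}:=0$ for $a\le0$. By Lemma~\ref{lem:structure},
every term $h^ev$ of $\Theta_{a,\bl}w$ satisfies
\begin{equation}\label{weight}
   \wt(v)+e=\wt(w)-1-a-|\bl|.
\end{equation}

\begin{Thm}[Evaluation of Ohno sums]\label{thm:evaluation}
For every admissible word $w$ of weight $k$ and every integer $m\ge0$,
\begin{equation}\label{main}
   Z[w;m]=\sum_{a=\hgt(w)}^{k-1}\;\sum_{|\bl|\le k-1-a}
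   \hz[\Theta_{a,\bl}w]\;\zeta[m+a+1,\bl].
\end{equation}
\end{Thm}

\begin{Cor}[Generalized $q$-duality~\cite{Bradley}]
For every admissible word $w$ and every $m\ge0$, we have
$Z[\tau w;m]=Z[w;m]$.
\end{Cor}

\noindent{\bf Proof.} We have
$\Theta_{a,\bl}\tau w=\tau\Theta_{a,\bl}w$, and by~\eqref{weight} this
involves only words $v$ of smaller weight than $w$. By induction on
the weight, the case $m=0$ gives $\hz[\tau v]=\hz[v]$ for those words.
Now apply~\eqref{main}. \eop

As an illustration, take $w=x^2y^2$. Then $\sB w=-xy$ and
\begin{align*}
   \sL_\theta^{-1}w&=tw+t^2(x^2y+xy^2+hxy)+2t^3xy,\\
   \sT(t)w&=w+(t+h)\,t\,xy.
\end{align*}
The words $xy$, $x^2y$ and $xy^2$ are fixed by $\sT(t)$, and $\sB$
kills the last two. Hence
\[
   Z[3,1;m]=2\zeta[m+4]+(1-q)\zeta[m+3]+\zeta[m+2,2]-\zeta[2]\,\zeta[m+2].
\]

\subsection{Proof of the Evaluation Theorem}

Let $f[w;\theta]:=\sum_{m\ge0}Z[w;m]\,\theta^m$. If $w$ corresponds to
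$(k_1,\dots,k_r)$, then summing geometric series gives
\begin{equation}\label{fsum}
   f[w;\theta]=\sum_{n_1>\cdots>n_r>0}\;\prod_{i=1}^r
   t_{n_i}^{k_i-1}\,u_{n_i}(\theta).
\end{equation}
Write $\theta':=q\theta-1$, so that
\begin{equation}\label{shift}
   u_n(\theta)=u_{n-1}(\theta'),\qquad \theta_n'=\theta_{n-1}
   \qquad(n\ge1).
\end{equation}
Up to an overall sign, the next statement is
\cite[Theorem 7 and Lemma 8]{Bradley}. We include a short proof in
Subsection~\ref{sect:deferred}.

\begin{Prop}\label{prop:difference}
If $q<1$, $\theta\notin\{\theta_1,\theta_2,\dots\}$ and $w$ is an
admissible word, then
\[
   f[\sL_\theta w;\theta]=f[\sR_{\theta'}w;\theta']-(w=xy)\,(h+1/\theta').
\]
\end{Prop}

\noindent{\bf Proof of Theorem~\ref{thm:evaluation}.} Both sides
of~\eqref{main} are finite sums, and multiple $q$-zeta values tend to
ordinary multiple zeta values as $q\to1$. So we may assume $q<1$.
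In~\eqref{fsum}, use the partial fraction decomposition
\[
   \prod_{i=1}^ru_{n_i}(\theta)=\sum_{i=1}^ru_{n_i}(\theta)
   \prod_{j\ne i}u_{n_j}(\theta_{n_i}).
\]
For $n\ne\nu$ we have $|u_n(\theta_\nu)|=(1-q)/|1-q^{n-\nu}|\le1$.
Also $t_n\le q^n$ and $k_1>1$. The series may therefore be rearranged
as
\begin{equation}\label{poles}
   f[w;\theta]=\sum_{\nu\ge1}C_\nu[w]\,u_\nu(\theta),\qquad
   \sum_{\nu\ge1}|C_\nu[w]|<\infty,
\end{equation}
as in~\cite[Lemma 1]{Bradley}. Thus $f$ is meromorphic in $\theta$,
and $C_\nu[w]$ is the limit of $f[w;\theta]/u_\nu(\theta)$ as
$\theta\to\theta_\nu$.

Divide the identity of Proposition~\ref{prop:difference} by
$u_\nu(\theta)=u_{\nu-1}(\theta')$ and let $\theta\to\theta_\nu$. If
$\nu=1$, then $\theta'\to0$ and $u_0(\theta')=-1/\theta'$. Since
$f[v;0]=\hz[v]$, we obtain
\[
   C_1[\sL_{\theta_1}w]=\hz[\sB w].
\]
If $\nu\ge2$, we obtain
\[
   C_\nu[\sL_{\theta_\nu}w]=C_{\nu-1}[\sR_{\theta_{\nu-1}}w]
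   =C_{\nu-1}[\sL_{\theta_{\nu-1}}\sT(t_{\nu-1})w].
\]
These equations are linear in $w$, so by induction
\[
   C_\nu[w]=\hz\big[\sB\,\sT(t_1)\sT(t_2)\cdots\sT(t_{\nu-1})\,
   \sL_{\theta_\nu}^{-1}w\big].
\]
By~\eqref{expand}, $\sT(t_n)=1+\sum_jz_j(n)\Delta_j$. Multiplying out,
we find that
\[
   C_\nu[w]=\sum_{a,\bl}\hz[\Theta_{a,\bl}w]\;t_\nu^a\,H_{\bl}(\nu).
\]
The coefficient of $\theta^m$ in $t_\nu^au_\nu(\theta)$ is
$z_{m+a+1}(\nu)$, and
$\sum_\nu z_{m+a+1}(\nu)H_{\bl}(\nu)=\zeta[m+a+1,\bl]$.
So~\eqref{main} follows on taking the coefficient of $\theta^m$
in~\eqref{poles}. The ranges of summation come from
Lemma~\ref{lem:structure} and~\eqref{weight}. \eop

\subsection{Proofs of Lemma~\ref{lem:structure} and
Proposition~\ref{prop:difference}}\label{sect:deferred}\leavevmode

\smallskip
\noindent{\bf Proof of Lemma~\ref{lem:structure}.} Let $\mathsf H$
multiply each word $v$ by $\theta^{\hgt(v)}$, and put
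$\widetilde\sL:=\mathsf H^{-1}\sL_\theta$ and
$\widetilde\sR:=\mathsf H^{-1}\sR_\theta$. Consider a non-zero term
$v=w_{\delta,\epsilon}$ in either sum of
Definition~\ref{def:operators}. Suppose that $j$ of the arguments of
$\kappa$ differ from $(0,0)$, and that $e$ of them equal $(1,1)$. Then
$v$ arises from $w$ by $j$ successive deletions, each of one letter or
of a factor $xy$ or $yx$, and $\wt(v)=\wt(w)-j-e$. The height is the
number of factors $xy$. A deletion does not raise this number, and
lowers it by at most one: if deleting $yx$ destroys two factors $xy$,
it also creates one. Hence $0\le\hgt(w)-\hgt(v)\le j$. The
contribution of our term to $\widetilde\sL w$ or $\widetilde\sR w$ is
\[
   \pm\,t^{\,j-\hgt(w)+\hgt(v)}\,h^e\,v.
\]
It follows that the coefficient of $v$ in $\widetilde\sL w$, and in
$\widetilde\sR w$, is a homogeneous polynomial in $t$ and $h$ of
degree $\rw(w)-\rw(v)$.

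Now $\widetilde\sL-1$ lowers the weight, so $\widetilde\sL^{-1}$ is
given on each word by a finite geometric series, and it has the same
homogeneity property. As
$\sL_\theta^{-1}w=t^{\hgt(w)}\widetilde\sL^{-1}w$, this proves the
assertions on the existence, vanishing and homogeneity of $\Lambda_a$.

At $t=-h$ we have $\kappa(i,i')=-h^{i+i'-1}$. Then
$w_{\delta,\epsilon}$ has the coefficient
$(-1)^sh^{|\delta|+|\epsilon|-s}$ in both sums of
Definition~\ref{def:operators}. So $\widetilde\sR-\widetilde\sL$ is
divisible by $t+h$, and the existence and homogeneity of $\Delta_j$
follow from $\sT(t)-1=\widetilde\sL^{-1}(\widetilde\sR-\widetilde\sL)$.
In $\sB w$ with $w\ne xy$, only terms with $j=s+1$ survive, which
gives $\wt(v)+e=\rw(w)-1$. This equation also holds for $w=xy$.

All the words produced are subwords of $w$, so the height never
increases. Finally,
$\tau(w_{\delta,\epsilon})=(\tau w)_{\epsilon^*,\delta^*}$, where $*$
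denotes reversal, and $\kappa$ is symmetric. Therefore $\sL_\theta$,
$\sR_\theta$ and $\sB$ commute with $\tau$, and so do $\Lambda_a$ and
$\Delta_j$. \eop

\noindent{\bf Proof of Proposition~\ref{prop:difference}.} Since
$\theta t_nu_n(\theta)=u_n(\theta)-1/[n]_q$, equation~\eqref{shift}
gives
\[
   \theta f[xy;\theta]-\theta'f[xy;\theta']
   =\lim_{N\to\infty}\big(u_0(\theta')-u_N(\theta')\big)=-1/\theta'-h.
\]
This is the case $w=xy$, so assume $w\ne xy$.

Let the letters act on sequences $(g_n)_{n\ge1}$ by $(xg)_n=t_ng_n$
and $(yg)_n=u_n(\theta)\sum_{m<n}g_m$, and read the final $y$ of a
word as the sequence $u_n(\theta)$. By~\eqref{fsum}, $f[v;\theta]$ is
the sum of the sequence attached to $v$. Put $P:=x+y+h-\theta xy$ and
$Q:=x+y+h-\theta yx$. From $(1-\theta t_n)u_n(\theta)=t_n+h=1/[n]_q$
we get
\begin{equation}\label{PQ}
   (Pg)_n=\frac1{[n]_q}\sum_{m\le n}g_m,\qquad
   (Qg)_n=u_n(\theta)\sum_{m\le n}\frac{g_m}{[m]_q\,u_m(\theta)}.
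\end{equation}
Definition~\ref{def:operators} can be rewritten as
\begin{align}
   (-1)^s\sL_\theta w&=x^{a_1-1}Py^{b_1-1}\cdots x^{a_s-1}Py^{b_s-1},
   \label{Lprod}\\
   (-1)^s\sR_\theta w&=(1-\theta x)\,x^{a_1-1}y^{b_1-1}Q\cdots
   Q\,x^{a_s-1}y^{b_s-1}\,(y-1/\theta),\label{Rprod}
\end{align}
with two provisos. If $a_1=1$, omit $y+h$ from the first $P$ and $1$
from $1-\theta x$. If $b_s=1$, omit $x+h$ from the last $P$ and
$1/\theta$ from $y-1/\theta$. We evaluate~\eqref{Lprod} with parameter
$\theta$ and~\eqref{Rprod} with parameter $\theta'$.

Let $\sigma_b(m,n)$ be the elementary symmetric function of degree $b$
in $u_{m+1}(\theta),\dots,u_n(\theta)$, or equivalently in
$u_m(\theta'),\dots,u_{n-1}(\theta')$. Define
\[
   G_s(n):=\sigma_{b_s-1}(0,n),\qquad
   G_i(n):=\sum_{m=1}^n\sigma_{b_i-1}(m,n)\,z_{a_{i+1}}(m)\,G_{i+1}(m)
   \quad(i<s).
\]
Leave aside the first proviso for the moment. By~\eqref{PQ} and
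descending induction on $i$, the tail of~\eqref{Lprod} that begins
with $Py^{b_i-1}$ is the sequence $G_i(n)/[n]_q$, and the tail
of~\eqref{Rprod} that begins with $y^{b_i-1}$ is the sequence
$u_n(\theta')G_i(n)$. For $i=s$ we use $u_0(\theta')=-1/\theta'$ if
$b_s>1$, and the second proviso if $b_s=1$.

If $a_1>1$, both products therefore give the sequence
$z_{a_1}(n)G_1(n)$, and we are done. If $a_1=1$, then $G_1(0)=0$
because $w\ne xy$, and the two sequences are
\begin{gather*}
   \frac{G_1(n)}{[n]_q}-u_{n-1}(\theta')G_1(n-1)
   -h\big(G_1(n)-G_1(n-1)\big),\\
   \frac{G_1(n)}{[n]_q}-u_n(\theta')G_1(n).
\end{gather*}
Their difference, summed over $n\le N$, telescopes to
$(u_N(\theta')-h)G_1(N)$. This tends to zero, since
$u_N(\theta')-h=O(q^N)$ and $G_1(N)$ grows at most polynomially. \eop

\section{Linear Relations}\label{sect:Relations}

The expansion~\eqref{main} detects every linear relation among Ohno
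sums, including those in which $m$ is shifted from term to term.

\begin{Thm}[Criterion for linear relations]\label{thm:criterion}
Let $w_0,\dots,w_J$ be $\C$-linear combinations of admissible words.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{j=0}^JZ[w_j;m+j]=0$ for every $m\ge0$.
\item[(ii)] $\sum_{j=0}^JZ[w_j;m+j]=0$ for infinitely many $m\ge0$.
\item[(iii)] $\sum_{j=0}^J\hz[\Theta_{a-j,\bl}w_j]=0$ for every $a\ge1$
and every list $\bl$.
\end{enumerate}
\end{Thm}

In particular, a relation $Z[w;m]=0$ $(m\ge0)$ with $w$ of weight $k$
involves values of every weight from $k$ upward, but it is equivalent
to the finitely many relations $\hz[\Theta_{a,\bl}w]=0$, all of weight
at most $k-2$. The proof rests on the following lemma, for which we
use a standard argument from difference algebra.

\begin{Lem}\label{lem:independence}
Let $R_{\bl}\in\C(\theta)$ be zero for all but finitely many $\bl$. If
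$\sum_{\bl}R_{\bl}(\theta_\nu)H_{\bl}(\nu)=0$ for all large $\nu$,
then every $R_{\bl}$ is zero.
\end{Lem}

\noindent{\bf Proof of Theorem~\ref{thm:criterion}.}
Theorem~\ref{thm:evaluation} shows that (iii) implies (i), and (i)
implies (ii). Let $A_{a,\bl}$ be the sum in (iii), and put
$c_\nu:=\sum_{a,\bl}A_{a,\bl}\,t_\nu^aH_{\bl}(\nu)$. By
Theorem~\ref{thm:evaluation},
\[
   \sum_{j=0}^JZ[w_j;m+j]=\sum_{\nu\ge1}\frac{c_\nu}{[\nu]_q}\,t_\nu^m,
\]
and the series converges absolutely for $m\ge0$. The $t_\nu$ are
positive and strictly decreasing. So if some $c_\nu$ is non-zero, the
first non-zero term dominates as $m\to\infty$. Thus (ii) forces
$c_\nu=0$ for all $\nu$, and Lemma~\ref{lem:independence} gives (iii).
\eop

\noindent{\bf Proof of Lemma~\ref{lem:independence}.} Put
$\phi(\theta):=(\theta+1)/q$. Then $\theta_{\nu+1}=\phi(\theta_\nu)$
and $z_j(\nu)=(1+h\theta_\nu)\theta_\nu^{-j}$. Suppose there is a
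non-trivial relation. Choose one for which the greatest length $d$ of
a list that occurs is minimal and, subject to this, the number of
lists of length $d$ is minimal. Clearly $d\ge1$. After division, we
may assume that $R_{(j_0,\bl_0)}=1$ for some list $(j_0,\bl_0)$ of
length $d$.

Subtract the relation at $\nu$ from the relation at $\nu+1$, using
$H_{(j,\bl)}(\nu+1)=H_{(j,\bl)}(\nu)+z_j(\nu)H_{\bl}(\nu)$. In the
resulting relation, the coefficient of $H_{\bl}$ is
\begin{equation}\label{newcoeff}
   R_{\bl}\circ\phi-R_{\bl}+(1+h\theta)\sum_{j\ge1}
   \theta^{-j}\,\big(R_{(j,\bl)}\circ\phi\big).
\end{equation}
This vanishes for $\bl=(j_0,\bl_0)$, so by minimality it vanishes for
all $\bl$. For lists of length $d$ we get $R_{\bl}\circ\phi=R_{\bl}$,
so these $R_{\bl}$ are constants. Taking $\bl=\bl_0$
in~\eqref{newcoeff}, we see that $R_{\bl_0}\circ\phi-R_{\bl_0}$ has a
pole at $0$ and no other finite pole.

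But the points $\phi^n(0)$, $n\in\Z$, are distinct. If $R_{\bl_0}$ has
no pole among them, then neither has $R_{\bl_0}\circ\phi-R_{\bl_0}$.
Otherwise, let $n_1\le n_2$ be the least and greatest $n$ for which
$\phi^n(0)$ is a pole of $R_{\bl_0}$. Then
$R_{\bl_0}\circ\phi-R_{\bl_0}$ has poles at both $\phi^{n_1-1}(0)$ and
$\phi^{n_2}(0)$. Either way we have a contradiction. \eop

\begin{Rem}
Let $q=1$, and abbreviate $\zeta(m+j,\bl)$ by $\langle j,\bl\rangle$.
Using $\zeta(2,1)=\zeta(3)$ in the coefficients,
Theorem~\ref{thm:evaluation} gives
\begin{align*}
   Z[3,3;m]&=2\langle6\rangle-\langle5,1\rangle-\zeta(2)\langle4\rangle,\\
   Z[4,2;m]&=3\langle6\rangle-\langle5,1\rangle+\langle4,2\rangle
      +\langle3,3\rangle-\zeta(2)\langle4\rangle-\zeta(3)\langle3\rangle,\\
   Z[2,1,3;m]&=\langle6\rangle-\langle5,1\rangle-2\langle4,2\rangle
      -\langle3,3\rangle+\langle3,2,1\rangle,\\
   Z[2,3,1;m]&=3\langle6\rangle-2\langle5,1\rangle-\langle3,2,1\rangle
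      -\langle3,1,2\rangle\\
      &\qquad+\zeta(2)\big(\langle3,1\rangle-\langle4\rangle\big)
      -\zeta(3)\langle3\rangle,\\
   Z[3,2,1;m]&=5\langle6\rangle-\langle5,1\rangle+3\langle4,2\rangle
      +2\langle3,3\rangle+\langle3,1,2\rangle\\
      &\qquad-\zeta(2)\big(\langle3,1\rangle+3\langle4\rangle\big).
\end{align*}
The last three add up to $Z[4,2;m]+3Z[3,3;m]$. This is the first of
the relations beyond duality found in~\cite{HMOS}.
\end{Rem}

\section{A Basis for the Generating Functions}\label{sect:Basis}

When rational functions of $\theta$ are allowed as coefficients, the
relations among the $f[w;\theta]$ can be determined with no knowledge
of the relations among multiple $q$-zeta values. Let $\mathscr B$ be
the set of lists $(k_1,\dots,k_r)$ with $r\ge1$, every $k_i\ge2$, and
$k_r=2$. Let $\mathscr Z_q$ be the ring generated by $q$ and the
multiple $q$-zeta values.

\begin{Thm}[Basis theorem]\label{thm:basis}
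The constant $1$ and the functions $f[v;\theta]$, $v\in\mathscr B$,
are linearly independent over $\C(\theta)$. For every admissible word
$w$, the function $f[w;\theta]$ is a linear combination, with
coefficients in $\mathscr Z_q[\theta,\theta^{-1}]$, of $1$ and the
$f[v;\theta]$ with $v\in\mathscr B$ and $\rw(v)\le\rw(w)$.
\end{Thm}

The words in $\mathscr B$ of reduced weight $n$ are the words
$x^{a_1}y\cdots x^{a_{r-1}}y\,xy$, where $(a_1,\dots,a_{r-1})$ is a
list of positive integers with sum $n-1$. Counting these lists gives
the following.

\begin{Cor}
For $n\ge1$, the constant $1$ and the functions $f[w;\theta]$ with
$\rw(w)\le n$ span a space of dimension exactly $2^{n-1}+1$ over
$\C(\theta)$.
\end{Cor}

If $|\bl|=\rw(w)-1$, then by~\eqref{weight},
$M(w,\bl):=\Theta_{\hgt(w),\bl}w$ is an integer. The theorem depends
on the next lemma, whose proof we postpone to the end of the section.

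\begin{Lem}\label{lem:unimodular}
Let $n\ge1$. The square matrix $(M(w,\bl))$, indexed by the words
$w\in\mathscr B$ with $\rw(w)=n$ and the lists $\bl$ with $|\bl|=n-1$,
has determinant $\pm1$.
\end{Lem}

\noindent{\bf Proof of Theorem~\ref{thm:basis}.} Define
\[
   E_{\bl}(\theta):=\sum_{m\ge0}\zeta[m+2,\bl]\,\theta^m
   =\sum_{\nu\ge1}t_\nu H_{\bl}(\nu)\,u_\nu(\theta).
\]
The second series is meromorphic in $\C$. Given a linear relation
among $1$ and the $E_{\bl}$ with polynomial coefficients, we can take
residues at $\theta_\nu$ and apply Lemma~\ref{lem:independence}. Hence
$1$ and the $E_{\bl}$ are linearly independent over $\C(\theta)$.

Next, $\sum_m\zeta[m+a+1,\bl]\,\theta^m$ differs from
$\theta^{1-a}E_{\bl}$ by an element of $\mathscr Z_q[\theta^{-1}]$.
Modulo such elements, Theorem~\ref{thm:evaluation} reads
\[
   f[w;\theta]\equiv\sum_{\bl}\rho_{\bl}(w)E_{\bl}(\theta),\qquad
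   \rho_{\bl}(w):=\sum_{a\ge\hgt(w)}\theta^{1-a}\,\hz[\Theta_{a,\bl}w].
\]
By~\eqref{weight}, $\rho_{\bl}(w)=0$ if $|\bl|\ge\rw(w)$, and
$\rho_{\bl}(w)=\theta^{1-\hgt(w)}M(w,\bl)$ if $|\bl|=\rw(w)-1$. So the
matrix $(\rho_{\bl}(w))$, with $w\in\mathscr B$, $\rw(w)\le n$ and
$|\bl|<n$, is block triangular. By Lemma~\ref{lem:unimodular}, its
determinant is a power of $\theta$ up to sign. It is therefore
invertible over $\mathscr Z_q[\theta,\theta^{-1}]$, and both
assertions follow. \eop

\noindent{\bf Proof of Lemma~\ref{lem:unimodular}.} We may set $h=0$.
As $xy$ is the only admissible word of reduced weight $1$, the integer
$M(w,\bl)$ is the coefficient of $xy$ in
$\Delta_{l_p}\cdots\Delta_{l_1}\Lambda_{\hgt(w)}w$. We first compute
these operators to leading order in the depth.

Write words in terms of $\alpha_a:=x^ay$ $(a\ge0)$, and regard a word
that begins with $\alpha_0$ as zero. Put $\beta_1:=\alpha_1+\alpha_0$
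and $\beta_j:=\alpha_j$ for $j\ge2$. Let $\sL^{(i)}$ and $\sR^{(i)}$
be the parts of $\sL_\theta$ and $\sR_\theta$ that lower the depth by
$i$. Both $\sL^{(0)}$ and $\sR^{(0)}$ are the substitution that fixes
$\alpha_0$ and sends $\alpha_a$ to $\theta\alpha_a-\alpha_{a-1}$ for
$a\ge1$. Its inverse fixes $\alpha_0$ and sends $\alpha_a$ to
\[
   \gamma_a:=\sum_{i=1}^at^i\beta_{a+1-i}.
\]
Consequently, if all $a_i\ge1$, then modulo lower depth
\begin{equation}\label{Lambdatop}
   \Lambda_r(\alpha_{a_1}\cdots\alpha_{a_r})\equiv
   \beta_{a_1}\cdots\beta_{a_r}.
\end{equation}
Moreover, $\sT(t)-1=\sum_it^i\Delta_i$ lowers the depth, and the part
of it that lowers the depth by exactly one is
$(\sL^{(0)})^{-1}(\sR^{(1)}-\sL^{(1)})$.

A term of $\sL^{(1)}$ or $\sR^{(1)}$ deletes one $y$ and applies
$\sL^{(0)}$ to the $\alpha$'s not involved. Deleting the first $y$ of
an adjacent pair $\alpha_a\alpha_b$ turns that pair into the following
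expressions:
\[
\begin{array}{c|ccc}
   &a\ge1,\ b=0&a=0,\ b\ge1&a,b\ge1\\ \hline
   \sL^{(1)}&-\alpha_a&0&\alpha_{a+b-1}-\theta\alpha_{a+b}\\
   \sR^{(1)}&0&-\alpha_b&\alpha_{a+b-1}-\theta\alpha_{a+b}
\end{array}
\]
A pair $\alpha_0\alpha_0$ contributes nothing, and $\sR^{(1)}$ has one
more term, which replaces a final $\alpha_0$ by $-t$. There is one
exception to the table. If the pair is $\alpha_1\alpha_b$ with $b\ge1$
at the beginning of the word, then the term $\alpha_b$ in $\sR^{(1)}$
is excluded by the condition $\delta_1<a_1$. The correction
$-\alpha_b$ is just what the table assigns to $\alpha_0\alpha_b$. We
can thus ignore the exception if we expand an initial $\beta_1$ as
$\alpha_1+\alpha_0$, and discard words that begin with $\alpha_0$ only
afterwards.

On a product of at least two $\beta$'s, the leading part of
$\sT(t)-1$ is therefore the sum of all the single replacements
\[
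   \beta_j\beta_1\mapsto\gamma_j,\qquad
   \beta_1\beta_j\mapsto-\gamma_j\qquad(j\ge1),\qquad
   \text{final }\beta_1\mapsto-t.
\]
In the coefficient of $t$, the two contributions of each non-initial
$\beta_1$ cancel. So to leading order:
\begin{enumerate}
\item[(a)] $\Delta_1$ removes an initial $\beta_1$, with sign $-1$,
and kills a product that begins with $\beta_j$, $j\ge2$;
\item[(b)] for $i\ge2$, $\Delta_i$ is the sum of all replacements
$\beta_j\beta_1\mapsto\beta_{j+1-i}$ and
$\beta_1\beta_j\mapsto-\beta_{j+1-i}$ with $j\ge i$.
\end{enumerate}

Now let $w=\alpha_{a_1}\cdots\alpha_{a_{r-1}}\alpha_1\in\mathscr B$,
put $\mathbf a:=(a_1,\dots,a_{r-1})$, and suppose $M(w,\bl)\ne0$. Each
$\Delta_i$ lowers the depth, so $\bl$ has length $p\le r-1$. Suppose
$p=r-1$. Then $M(w,\bl)$ is the coefficient of $\beta_1$ obtained
from~\eqref{Lambdatop}, (a) and (b). A step (a) lowers the number of
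$\beta_1$'s by one. So does a step (b) with $j>i$, while a step (b)
with $j=i$ leaves it unchanged. Hence $\bl$ has at most as many $1$'s
as $\mathbf a$.

Suppose that both have exactly $e$ entries equal to $1$. Then only
$j=i$ contributes in (b), so that $\Delta_i$ simply removes a
$\beta_i$ adjacent to a $\beta_1$. Write
\[
   \mathbf a=(\mathbf a^0,1,\mathbf a^1,1,\dots,1,\mathbf a^e),\qquad
   \bl=(\bl^0,1,\bl^1,1,\dots,1,\bl^e).
\]
The $i$th application of $\Delta_1$ removes the $i$th $\beta_1$, and
by then everything to the left of that $\beta_1$ must be gone. So the
$i$th $1$ occurs no earlier in $\bl$ than in $\mathbf a$. If the
positions agree for all $i$, then the steps belonging to $\bl^i$
remove exactly the letters belonging to $\mathbf a^i$. At that stage
these letters have no $\beta_1$ on their left, so they must be removed
from right to left. Thus each $\bl^i$ is the reverse of $\mathbf a^i$,
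and for this $\bl$ we have $M(w,\bl)=\pm1$.

Reversing each $\mathbf a^i$ is a bijection from rows to columns.
Order the lists by length, then by number of $1$'s, and then by
decreasing sum of the positions of the $1$'s, breaking ties
arbitrarily. With this bijection and this order, the matrix is
triangular with diagonal entries $\pm1$. \eop

\section{The Dimension in Fixed Weight}\label{sect:Dimension}

Recall that $d_k$ is the dimension over $\Q$ of the span of the
sequences $(Z[w;m])_{m\ge0}$, where $w$ runs over the $2^{k-2}$
admissible words of weight $k$. Let $F_1=F_2=1$, $F_3=2,\dots$ be the
Fibonacci numbers.

\begin{Thm}\label{thm:dimension}
There is an absolute constant $K$ such that, for all $k\ge4$ and
$0<q\le1$,
\[
   F_{k-3}\le d_k\le K\cdot1.76^k.
\]
More precisely, the $\Q$-span of the admissible words of weight $k$
has a subspace of codimension at most $K\cdot1.76^k$ on which $Z[w;m]$
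vanishes for all $m$ and all $q$.
\end{Thm}

The upper bound comes from the fact that many combinations of the
$\Delta_j$ lower the height. Let $\mathscr F_s$ be the $\Q$-span of
the admissible words of height at most $s$, so that $\mathscr F_s=0$
for $s\le0$.

\begin{Lem}\label{lem:commute}
Set $h=1$. On $\mathscr F_s/\mathscr F_{s-1}$ the operators $\Delta_j$
commute with one another, and $\Delta_1=0$.
\end{Lem}

\noindent{\bf Proof.} On the quotient, let $\xi_i$ and $\eta_i$ lower
the exponents $a_i$ and $b_i$ in~\eqref{word} by one, giving zero if
the exponent was $1$. Put $\eta_0=\xi_{s+1}=0$. These operators
commute and are locally nilpotent. By
Definition~\ref{def:operators}, $\sT(t)$ acts on the quotient as
\[
   \prod_{i=0}^s\big(1-t(\eta_i+\xi_{i+1}+\eta_i\xi_{i+1})\big)
   \prod_{i=1}^s\big(1-t(\xi_i+\eta_i+\xi_i\eta_i)\big)^{-1}.
\]
Comparing with~\eqref{expand}, we see that each $\Delta_j$ is a
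polynomial in the $\xi_i$ and $\eta_i$. Setting $t=0$ gives
$\Delta_1=0$. \eop

\noindent{\bf Proof of Theorem~\ref{thm:dimension}.} The words of
weight $k$ in $\mathscr B$ correspond to the compositions of $k-2$
into parts at least $2$, of which there are $F_{k-3}$. So the lower
bound follows from Theorem~\ref{thm:basis}.

For the upper bound, consider the rational combinations $w$ of weight
$k$ such that $\Theta_{a,\bl}w=0$ for all $a$ and $\bl$. By
Theorem~\ref{thm:evaluation}, it is enough to bound the codimension of
this subspace. By~\eqref{weight}, each word in $\Theta_{a,\bl}w$ is
accompanied by a single power of $h$, so we may set $h=1$.

We choose a suitable basis of the free algebra on letters
$D_1,D_2,\dots$, where $\deg D_j=j$. Call a monomial \emph{sorted} if
it does not contain $D_1$ and its subscripts weakly increase. Call it
\emph{minimal} if it is not sorted, but becomes sorted when its first
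letter is removed. By repeatedly detaching the shortest unsorted
suffix, we factor every monomial uniquely as $\mu_0\mu_1\cdots\mu_i$,
with $\mu_0$ sorted and $\mu_1,\dots,\mu_i$ minimal. Let
$\Pi(X):=\prod_{j\ge1}(1-X^j)^{-1}$. The generating function by degree
is $(1-X)/(1-2X)$ for all monomials, and $(1-X)\Pi(X)$ for sorted
monomials. For minimal monomials it is therefore
\[
   \Gamma(X):=1-(1-2X)\Pi(X).
\]

For minimal $\mu$, let $\bar\mu:=\mu$ if $\mu$ contains $D_1$, and
otherwise let $\bar\mu$ be $\mu$ minus its sorted rearrangement. The
product $\omega=\mu_0\bar\mu_1\cdots\bar\mu_i$ differs from
$\mu_0\mu_1\cdots\mu_i$ by a combination of lexicographically smaller
rearrangements. Hence these products form a homogeneous basis. Let
$\omega(\Delta)$ be the result of substituting $\Delta_j$ for $D_j$.
Our subspace is then defined by the equations
\begin{equation}\label{conditions}
   \sB\,\omega(\Delta)\,\Lambda_aw=0\qquad\text{for all $a\ge1$ and all $\omega$.}
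\end{equation}

By Lemma~\ref{lem:structure}, $\Lambda_aw\in\mathscr F_a$. By
Lemma~\ref{lem:commute}, each $\bar\mu(\Delta)$ maps $\mathscr F_s$
into $\mathscr F_{s-1}$. In view of~\eqref{weight}, an empty or
admissible word $v$ can thus occur on the left of~\eqref{conditions}
only if
\[
   a\ge i+\hgt(v)\qquad\text{and}\qquad a+\deg\omega+\wt(v)\le k-1.
\]
Each such triple $(a,\omega,v)$ imposes one linear condition on $w$.
Count $\omega$ with the monomial $X^{i+\deg\omega}$, count $v$ with
$X^{\hgt(v)+\wt(v)}$, and allow a factor $1/(1-X)$ for the slack in
each inequality. The number of triples is then at most the coefficient
of $X^{k-1}$ in
\begin{equation}\label{count}
   \frac1{(1-X)^2}\cdot\frac{(1-X)\Pi(X)}{1-X\Gamma(X)}\cdot
   \frac1{1-X^3/(1-X)^2}.
\end{equation}

It remains to check that this series with non-negative coefficients
converges at $X=1/1.76=25/44$. There $X^3<0.184$ and $(1-X)^2>0.186$.
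By Euler's pentagonal number theorem,
\[
   1/\Pi(X)>1-X-X^2+X^5+X^7-X^{12}-X^{15}>0.185,
\]
and hence
\[
   X\Gamma(X)<\frac{25}{44}\Big(1+\frac{3}{22}\cdot\frac1{0.185}\Big)<0.99.
\]
So~\eqref{count} converges, and its coefficient of $X^{k-1}$ is
$O(1.76^k)$. \eop

\begin{Rem}
For $q=1$ and $2\le k\le13$, the numerical computations
in~\cite[Table 1]{HMOS} suggest that
\[
   d_k=1,\ 1,\ 3,\ 4,\ 9,\ 14,\ 29,\ 48,\ 94,\ 160,\ 301,\ 518.
\]
We have not found a formula for $d_k$, nor its exact rate of growth,
which Theorem~\ref{thm:dimension} confines between $(1+\sqrt5)/2$ and
$1.76$. Theorem~\ref{thm:criterion} reduces the calculation of $d_k$
to finite linear algebra once the linear relations in weight at most
$k-2$ among the values $\hz[v]$ (multiplied by powers of $1-q$) are
known. Those relations are not known in general.
Theorems~\ref{thm:basis} and~\ref{thm:dimension} make no assumption
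about them.
\end{Rem}

\end{document}
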